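# Worst-case rates of estimation for cryo-EM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the worst-case rate of estimation in cryo-electron microscopy depends on the noise level, up to an absolute factor in the exponent. The model includes the tomographic projection and an unknown distribution of orientations. We show that every chiral volume of angular bandwidth $L$ is determined, up to rotation and reflection, by the moments of its images of order $O(L)$, and that order $2L-2$ does not suffice. Under a spectral gap condition the minimax rate is $\sigma^{\Theta(L)}/\sqrt n$. No genericity is assumed, and the volumes we exclude are exactly those that can fail to be identifiable, together with the constants. The proof controls the polynomial equations satisfied by the noiseless images, by means of heights in function fields.

## 1. Introduction

In cryo-electron microscopy (cryo-EM), a molecule must be recovered from very noisy projections taken in unknown orientations. The basic statistical question is how many images this requires.

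Bandeira, Rigollet and Weed [3] answered this question for multi-reference alignment, which they proposed as a first step toward cryo-EM. In that model the rotations are planar and there is no projection. The worst signals of bandwidth $L$ require moments of order $2L-1$, and the minimax rate is $\sigma^{2L-1}/\sqrt n$. This paper shows that the exponent remains linear in $L$ for cryo-EM itself.

### 1.1. The cryo-EM model

A *volume* is a map $f:S^2\to\mathbb R^S$ whose components are polynomials of degree at most $L$. The components record the Fourier transform of the molecule, in real form, on $S$ spherical shells, as in [2, 8]. We write $\mathcal V$ for the space of volumes, with the $L^2$ norm.

By the Fourier slice theorem, the image in orientation $R\in \mathrm{SO}(3)$ is a restriction to a great circle:
$$(\Pi_Rf)(\varphi)=f\big(R(\cos\varphi,\sin\varphi,0)\big).$$
We identify it with its vector of Fourier coefficients in $\mathbb R^N$, where $N=S(2L+1)$. We observe
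$$Y_i=\Pi_{R_i}f+\sigma\xi_i,\qquad i=1,\dots,n.$$
Here $R_i\sim\pi$ and $\xi_i\sim\mathcal N(0,I_N)$ are independent, $\sigma\ge1$ is known, and $\pi$ is unknown. We call $\pi$ *dense* if no nonzero polynomial function on $\mathrm{SO}(3)$ vanishes $\pi$-almost surely. Every law with a density is dense. Images cannot reveal a global rotation or reflection, so the loss is
$$\rho(f,g)=\min_{O\in \mathrm O(3)}\|f-g\circ O\|.$$

### 1.2. Prior work: The generic approach

The use of moments in cryo-EM goes back to Kam [9]. At high noise, the sample complexity is governed by the first order of moments that identifies the signal [2, 3].

The existing bounds on this order concern generic volumes. For uniform $\pi$, three moments determine a generic volume up to a finite list [2, 8], and uniquely under conditions on the shells; see [4] and the references there. Generic results for nonuniform $\pi$ appear in [10, 14].

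Such theorems give no guarantee for a specified molecule. Symmetric molecules, which are common, are not generic. Moreover, [3] shows that the worst case can be far from the generic case. We know of no earlier bound linear in $L$ for projected moments that avoids genericity, even for uniform $\pi$.

### 1.3. The support approach

We do not try to invert the moment map. Let $X_f\subset\mathbb C^N$ be the Zariski closure of the set of images of $f$. It is irreducible, has dimension at most three, and does not depend on $\pi$. If $\pi$ is dense, a real polynomial $p$ vanishes on $X_f$ exactly when $\mathbb E\,p(\Pi_Rf)^2=0$. Thus moments of order $2\nu$ reveal the equations of $X_f$ of degree $\nu$. This is the principle behind Prony's method (see also [11]).

The main difficulty is to bound $\nu$. The degree of $X_f$ can be of order $L^3$, so elimination theory gives $\nu=O(L^3)$. We prove that $\nu=O(L)$ suffices.

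### 1.4. Degenerate volumes

Call $q$ *primitive* if it is one of the following:

- a nonzero real linear form;
- a real quadratic form with three distinct eigenvalues;
- a product $l_1^{a_0}l_2^{b_0}$ of independent real linear forms, with $a_0>b_0\ge1$ coprime.

A volume is *degenerate* if it equals $\Phi(q)$ for a primitive $q$ and a polynomial $\Phi:\mathbb R\to\mathbb R^S$. On the sphere, every quadratic form is a constant plus a product of two real linear forms. Hence degenerate volumes have a mirror plane, and **every chiral volume is nondegenerate**, whatever its rotational symmetry.

### 1.5. Organization of the paper

Section 2 states the results and Section 3 introduces the estimator. Sections 4 and 5 prove the upper and lower bounds. The bound on $\nu$ is proved in Appendices A and B. Appendix C treats degenerate volumes.

### 1.6. Notation

Constants in $O(\cdot)$ are absolute. Put $x_\pm=x_1\pm \mathrm ix_2$ and $r=x_+x_-+x_3^2$. For $u\in\mathbb C^2$, let $u^2\in\mathbb C^3$ have coordinates $(x_+,x_3,x_-)=(u_1^2,\mathrm iu_1u_2,u_2^2)$, and let $uv$ be the polarization of this map. The vectors $u^2$ fill the cone $\{r=0\}$. With $[u,v]=u_1v_2-u_2v_1$, we have
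$$r(u^2+\zeta v^2)=\zeta[u,v]^2.$$

A *form*, without qualification, is a real homogeneous polynomial $P$ on $\mathbb R^3$ of degree $d\geq1$ that is not divisible by $r$. Every nonconstant even or odd polynomial function on $S^2$ is the restriction of a unique form. The *leading part* of $P$ is $F(u)=P(u^2)\ne0$. Since $P$ is real, the roots of $F$ in $\mathbb P^1$ come in antipodal pairs of equal multiplicity. Each pair is the zero set of $l(u^2)$ for a real linear $l$.

## 2. Main results

Let $A$ be the absolute constant of Theorem 6 below, and set $\nu=AL$. Fix a Euclidean norm on the real polynomials of degree at most $\nu$ on $\mathbb R^N$. Let $I(f)$ be the subspace of those vanishing on $X_f$. We make two assumptions, with a constant $c_0>0$.

**Assumption 1.** We have $\|f\|\le1$, and $f$ is at distance at least $c_0$ from the degenerate volumes.

**Assumption 2.** We have $\mathbb E_\pi\, p(\Pi_Rf)^2\ge c_0\operatorname{dist}(p,I(f))^2$ whenever $\deg p\le\nu$.

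Let $\mathcal T$ be the set of pairs $(f,\pi)$ satisfying both. Assumption 2 is a spectral gap, and plays the role of the lower bound on nonzero Fourier coefficients in [3]. Any nondegenerate $f$ in the unit ball, paired with any dense $\pi$, satisfies both assumptions for some $c_0$.

**Theorem 1.** *Let $L\ge3$, and let $c_0$ be small enough in terms of $L$ and $S$. There is $c=c(L,S)>0$ such that for all $n$ and all $\sigma\ge1$,*
$$\inf_{T_n}\sup_{(f,\pi)\in\mathcal T}\mathbb E\,\rho(T_n,f)\ge c\Big(\frac{\sigma^{2L-1}}{\sqrt n}\wedge1\Big).$$
*This holds even if $\pi$ is known to be uniform.*

**Theorem 2.** *There are an estimator $\hat f_n$ and a constant $C=C(L,S,c_0)$ such that for all $n$ and all $\sigma\ge1$,*
$$\sup_{(f,\pi)\in\mathcal T}\mathbb E\,\rho(\hat f_n,f)\le C\,\frac{\sigma^{2AL}}{\sqrt n}.$$

The next theorem underlies both bounds and needs neither assumption.

**Theorem 3.** *Let $f\in\mathcal V$ be nondegenerate, let $g\in\mathcal V$ be arbitrary, and let $\pi,\pi'$ be dense. If the images of $(f,\pi)$ and $(g,\pi')$ have the same moments up to order $2AL$, then $\rho(f,g)=0$. For $L\ge3$, order $2L-2$ does not suffice, even for uniform orientations and volumes with no symmetry.*

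The exclusion of degenerate volumes is necessary.

**Theorem 4.** *If $f$ is degenerate and nonconstant, there are $g\in\mathcal V$ with $\rho(f,g)>0$ and laws $\pi,\pi'$ with densities such that $(f,\pi)$ and $(g,\pi')$ produce identically distributed images.*

We add three remarks. First, $A$ does not depend on $S$. In particular, a single shell is allowed.

Second, the gap is used only for the uniform $n^{-1/2}$ rate. On any compact set of pairs with $f$ nondegenerate and $\pi$ dense, Theorem 3, compactness and (3.2) show that $C\sigma^{4AL}$ images achieve any fixed accuracy.

Third, we determine the exponent only up to an absolute factor, and the $A$ given by the proof is large. We do not address the dependence of the prefactors on $L$, or computational efficiency.

## 3. Minimum distance estimation

Let $M(f,\pi)$ be the matrix of the quadratic form $p\mapsto\mathbb E_\pi\,p(\Pi_Rf)^2$ on polynomials of degree at most $\nu$. Assumption 2 says that its kernel is $I(f)$ and that its nonzero eigenvalues are at least $c_0$.

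The class $\mathcal T$ is compact, with the weak topology on $\pi$. Indeed, suppose $(f_k,\pi_k)\to(f,\pi)$ with $(f_k,\pi_k)\in\mathcal T$. The matrices converge, and by the gap so do their kernels. Thus
$$\ker M(f,\pi)=\lim I(f_k)\subset I(f)\subset\ker M(f,\pi).$$

If $\deg p\le2\nu$, the sample mean of the Hermite transform $(e^{-\sigma^2\Delta/2}p)(Y_i)$ is unbiased for $\mathbb E\,p(\Pi_Rf)$. These means define an estimator $\hat M$. Let $(\hat f_n,\hat\pi_n)$ be a measurable minimizer of $\|M(g,\pi')-\hat M\|$ over $\mathcal T$.

**Proposition 5.** *Suppose that for all pairs in $\mathcal T$,*
$$\rho(f,g)\le C\|M(f,\pi)-M(g,\pi')\|.\tag{3.1}$$
*Then $\mathbb E\,\rho(\hat f_n,f)\le C'\sigma^{2\nu}/\sqrt n$ uniformly on $\mathcal T$.*

*Proof.* The images are bounded and $\sigma\ge1$, so each Hermite transform has variance at most $C\sigma^{4\nu}$. Hence
$$\mathbb E\|\hat M-M(f,\pi)\|\le C\sigma^{2\nu}/\sqrt n.\tag{3.2}$$
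By minimality, $\|M(\hat f_n,\hat\pi_n)-M(f,\pi)\|\le2\|\hat M-M(f,\pi)\|$. ∎

## 4. Minimax upper bounds

We prove (3.1) in two steps: $I(f)$ determines $X_f$, and $X_f$ determines $f$. Each step also holds to first order.

### 4.1. Recovering the image variety

The following is the main technical result. It is proved in Appendices A and B.

**Theorem 6.** *There is an absolute integer $A$ such that, with $\nu=AL$, the following hold for all $f,g,\dot f\in\mathcal V$.*

*(a) If $I(f)=I(g)$, then $X_f=X_g$.*

*(b) If $dp(\Pi_Rf)[\Pi_R\dot f]=0$ for all $p\in I(f)$ and all $R$, then $\Pi_R\dot f$ is tangent to $X_f$ at $\Pi_Rf$ for generic $R$.*

### 4.2. Recovering the volume

**Lemma 7.** *A volume is degenerate if and only if it is killed by a nonzero homogeneous quadratic vector field $U$ with $U\cdot x=0$. In particular, the degenerate volumes form a closed set.*

*Proof.* Up to an additive constant on the sphere, a primitive $q$ is $l$ or $l_1^{a_0}l_2^{b_0}$ with coprime $a_0\ge b_0\ge1$. It is killed by
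$$U_0=x\times\nabla l\qquad\text{or}\qquad U_0=x\times(a_0l_2\nabla l_1+b_0l_1\nabla l_2),$$
respectively. Multiplying the first field by a linear form gives one implication.

Conversely, suppose $U$ kills a nonconstant $f$. Then it kills the even and odd part of each component, and hence some form $P$. A quadratic field that is orthogonal to $x$ and vanishes on the cone is zero, since it is $r$ times a constant vector. So $U$ induces a nonzero cubic field on the $u$-plane, which kills $F$.

If $F$ has $\kappa$ distinct roots, the polynomial fields killing $F$ are the multiples of
$$\xi_F=(\partial_2F,-\partial_1F)/\gcd(\partial_1F,\partial_2F),$$
which has degree $\kappa-1$. Thus $\kappa\in\{2,4\}$, and $F$ is a multiple of a power of $q(u^2)$, with $q$ as above.

By degree, $U_0$ induces a nonzero constant multiple of $\xi_F$. Hence $U=mU_0$ on the cone, with $m$ linear or constant, and therefore everywhere. So $U$ kills $q$. The leading part of any form killed by $U$ is killed by $\xi_F$, so it is a multiple of a power of $q(u^2)$. Subtracting powers of $q$ repeatedly gives $f=\Phi(q)$. ∎

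Let $J_1,J_2,J_3$ be the standard left-invariant vector fields on $\mathrm{SO}_3(\mathbb C)$, with $[J_1,J_2]=J_3$. Let $\psi(\varphi)$ be the derivative of $f$ normal to the great circle. Then $J_1\Pi f=\psi\sin\varphi$ and $J_2\Pi f=-\psi\cos\varphi$. Every volume therefore satisfies
$$\cos\varphi\;J_1\Pi f+\sin\varphi\;J_2\Pi f=0,\qquad J_3\Pi f=\partial_\varphi\Pi f.\tag{4.1}$$
This is an infinitesimal version of the classical common-lines property (compare [7]).

**Lemma 8.** *Let $f$ be nondegenerate and $R$ generic. If tangent vectors $B_1,B_2$ at $R$ satisfy $\cos\varphi\,B_1\Pi f+\sin\varphi\,B_2\Pi f=0$, then $(B_1,B_2)=c(J_1,J_2)$ for a scalar $c$. In particular, $R\mapsto\Pi_Rf$ is an immersion at $R$.*

*Proof.* Expanding $B_1,B_2$ in the $J_i$ gives a relation $p_1\,\partial_\varphi\Pi f+p_2\,\psi=0$, where $p_j$ is homogeneous of degree $j$ in $(\cos\varphi,\sin\varphi)$. The conclusion is equivalent to $p_1=p_2=0$.

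Suppose a nontrivial relation exists for generic $R$, and put $\mathbf n=Re_3$. Along the circle, $df$ kills the vector $p_1\,\mathbf n\times x+p_2\,\mathbf n$, which is quadratic in $x$. So $df$ generically has rank one, and its kernel is an even rational line field. This field defines a rational map $\mathbb P^2\dashrightarrow\mathbb P^2$ of degree at most two on a generic line, and hence of degree at most two. This contradicts Lemma 7. For the last claim, take $B_2=0$. ∎

**Proposition 9.** *Let $f$ be nondegenerate.*

*(a) If $X_g=X_f$, then $\rho(f,g)=0$.*

*(b) If $\Pi_R\dot f$ is tangent to $X_f$ for generic $R$, then $\dot f$ is an infinitesimal rotation of $f$.*

*Proof.* (a) By Lemma 8, $\dim X_f=3$. So there is a local biholomorphism $\Theta$ with $\Pi_{\Theta(R)}g=\Pi_Rf$. Applying (4.1) to $g$ and Lemma 8 to $f$ gives $\Theta^*J_3=J_3$, and $\Theta^*J_i=cJ_i$ for $i=1,2$ with some function $c$. The bracket relation forces $c^2=1$.

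The map $R\mapsto\Theta(R)\operatorname{diag}(1,1,c)$ preserves all three fields, so it is a left translation. Hence $f=g\circ O$ for some $O\in \mathrm O_3(\mathbb C)$.

Write $O=O_1e^{\mathrm iB}$ with $O_1\in \mathrm O(3)$ and $B$ real skew-symmetric, and set $g_1=g\circ O_1$. Then $f=e^{H}g_1$, where $H$ is a Hermitian, purely imaginary operator on $\mathcal V\otimes\mathbb C$. Conjugation gives $e^Hg_1=e^{-H}g_1$. Thus $Hg_1=0$ and $f=g_1$.

(b) Write $\Pi\dot f=\xi\,\Pi f$ for a rational vector field $\xi$. Applying (4.1) to both $f$ and $\dot f$ gives
$$\cos\varphi\,[J_1,\xi]\Pi f+\sin\varphi\,[J_2,\xi]\Pi f=0,\qquad[J_3,\xi]\Pi f=0.$$
By Lemma 8, $[J_3,\xi]=0$ and $[J_i,\xi]=cJ_i$ for $i=1,2$. By the Jacobi identity, the $J_3$-component of $[J_3,\xi]$ is $2c$, so $c=0$. Hence $\xi$ is right-invariant and $\dot f$ is a complex infinitesimal rotation of $f$. Now take real parts. ∎

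### 4.3. Proofs of Theorems 2 and 3

In Theorem 3, equality of the moments gives $I(f)=I(g)$. Theorem 6(a) and Proposition 9(a) then give $\rho(f,g)=0$. The claim about order $2L-2$ is Proposition 10 below.

For Theorem 2 we verify (3.1). Let $\mathsf P_f$ be the orthogonal projection onto $I(f)$. For two pairs in $\mathcal T$ with matrices $M,M'$, we have $(1-\mathsf P_f)\mathsf P_g=M^\dagger(M-M')\mathsf P_g$. Together with the symmetric identity, this gives
$$\|\mathsf P_f-\mathsf P_g\|\le2\|M-M'\|/c_0.$$

If (3.1) fails, there are therefore sequences with $\|\mathsf P_{f_k}-\mathsf P_{g_k}\|=o(\rho_k)$, where $\rho_k=\rho(f_k,g_k)>0$. Since $I(g)$ depends only on the orbit of $g$, we may assume $\rho_k=\|f_k-g_k\|$. Compactness of $\mathcal T$, Theorem 6(a) and Proposition 9(a) give $\rho_k\to0$. Along a subsequence, $f_k\to f$ and $(g_k-f_k)/\rho_k\to\dot f$, where $\dot f$ is a unit vector orthogonal to the orbit of $f$.

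For $p\in I(f)$ we have $\mathsf P_{f_k}p\to p$, so
$$0=(\mathsf P_{g_k}p)(\Pi_Rg_k)-(\mathsf P_{f_k}p)(\Pi_Rf_k)=\rho_k\,dp(\Pi_Rf)[\Pi_R\dot f]+o(\rho_k).$$
By Theorem 6(b) and Proposition 9(b), $\dot f$ is tangent to the orbit. This is a contradiction. ∎

## 5. Minimax lower bounds

This section transfers the two-frequency construction and the $\chi^2$ expansion of [3] to the sphere.

### 5.1. Moment matching

For $\theta\in\mathcal J=[\frac{\pi}{3L},\frac{2\pi}{3L}]$, let $f_\theta$ have first component
$$\varepsilon\big(x_3+\operatorname{Re}(x_+^L+e^{\mathrm i\theta}x_+^{L-1})\big)$$
and all other components zero. Choose $\varepsilon>0$ so that $\|f_\theta\|\le1$.

**Proposition 10.** *Let $L\ge3$. The $f_\theta$ have no symmetry, and $\rho(f_\theta,f_{\theta'})\ge c|\theta-\theta'|$. Under uniform orientations, their image moments up to order $2L-2$ do not depend on $\theta$.*

*Proof.* The three terms are harmonics of distinct degrees. If $f_\theta\circ O=f_{\theta'}$, then $O$ fixes $x_3$ and $\operatorname{Re}x_+^L$, so $\theta'\in\pm\theta+\frac{2\pi}L\mathbb Z$. On $\mathcal J$ this forces $\theta=\theta'$ and $O=I$. No nonzero infinitesimal rotation kills both $x_3$ and $\operatorname{Re}x_+^L$. Thus $(O,\theta)\mapsto f_\theta\circ O$ is an injective immersion of a compact manifold with boundary, which gives the distance bound.

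A moment of order $m$ of $x_3+\operatorname{Re}(\alpha x_+^L+\beta x_+^{L-1})$ is a polynomial of degree at most $m$ in $\alpha,\bar\alpha,\beta,\bar\beta$. It is invariant under $(\alpha,\beta)\mapsto(z^L\alpha,z^{L-1}\beta)$ for $|z|=1$. Since $L$ and $L-1$ are coprime, invariant monomials of degree below $2L-1$ depend only on $|\alpha|$ and $|\beta|$. ∎

### 5.2. Proof of Theorem 1

Take uniform orientations. The matrix $M$ of $f_\theta$ has constant rank on some compact subinterval of $\mathcal J$. The corresponding pairs lie in $\mathcal T$ when $c_0$ is small.

The images have mean zero and norm at most some $B$. Let $\gamma$ be the $\mathcal N(0,\sigma^2I)$ density. By Jensen's inequality, the density $p_\theta$ of $Y_1$ is at least $e^{-B^2/2}\gamma$.

Let $\Delta_m$ be the difference of the $m$th image moment tensors at $\theta$ and $\theta'$. Then $\|\Delta_m\|\le CmB^{m-1}|\theta-\theta'|$. Gaussian integration and Proposition 10 give
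$$\chi^2(p_{\theta'},p_\theta)\le C\int\frac{(p_\theta-p_{\theta'})^2}{\gamma}=C\sum_{m\ge2L-1}\frac{\|\Delta_m\|^2}{\sigma^{2m}m!}\le C'\frac{|\theta-\theta'|^2}{\sigma^{4L-2}}.$$
Take $|\theta-\theta'|=c(\sigma^{2L-1}/\sqrt n\wedge1)$ with $c$ small, and apply Le Cam's two-point method. ∎

## Appendix A. Equations of the image variety

### A.1. Hilbert functions

For an affine variety $X$, let $H_X(D)$ be the dimension of the space of functions on $X$ given by polynomials of degree at most $D$. We use two published results.

- **Chardin [5].** If $X$ is irreducible of dimension $\delta$, then $H_X(D)\le\deg X\binom{D+\delta}{\delta}$.
- **Chardin–Philippon [6].** Let $\Gamma$ be a finite set of isolated common zeros of polynomials of degree at most $D$ on $\mathbb C^j$. Then polynomials of degree at most $jD$ take arbitrary values on $\Gamma$.

Say that an irreducible $X$ of dimension $\delta$ is *spanned in degree $m$* if, for very general linear forms $t=(t_1,\dots,t_\delta)$, the polynomials of degree at most $m$ span $\mathbb C(X)$ over $\mathbb C(t)$. Multiplying a basis by monomials in $t$ gives, for $D\ge m$,
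$$H_X(D)\ge\deg X\binom{D-m+\delta}{\delta}.\tag{A.1}$$
Applying [6] to a general fibre of $t$ shows that each component of a set cut out in $\mathbb C^j$ in degree $D$ is spanned in degree $jD$.

The next lemma compares the upper and lower bounds, as in Amoroso and Viada [1].

**Lemma A.1.** *Let $X$ have dimension $\delta\le3$ and be spanned in degree $m\geq1$. Let $\nu\ge Cm$, with $C$ a large absolute constant.*

*(a) If $X'\ne X$ is irreducible of dimension $\delta$ and spanned in degree $m$, then $X$ and $X'$ do not have the same equations of degree at most $\nu$.*

*(b) Let $x$ be a generic point of $X$ with coordinates in an extension field of $\mathbb C$, and let $\dot x$ be a vector not tangent to $X$ at $x$. Then some equation $p$ of $X$ of degree at most $\nu$ has $dp(x)[\dot x]\ne0$.*

*Proof.* Over $\mathbb C(t)$, the ideal of $X$ is maximal. It is generated in degree $m+1$, because its quotient is spanned in degree $m$.

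(a) Assume $\deg X\le\deg X'$. Some generator $p$ is nonzero in $\mathbb C(X')$. Its products with polynomials of degree at most $m$ span $0\times\mathbb C(X')$. So $\mathbb C(X)\times\mathbb C(X')$ is spanned in degree $2m+1$, and
$$H_{X\cup X'}(\nu)\ge2\deg X\binom{\nu-2m-1+\delta}{\delta}>H_X(\nu).$$

(b) After subtracting a tangent vector, assume $t(\dot x)=0$. The map $p\mapsto(p(x),dp(x)[\dot x])$ is then linear over $\mathbb C(t)$. Some generator has image $(0,w)$ with $w\neq0$. As in (a), the rank of this map on polynomials of degree at most $\nu$ exceeds $H_X(\nu)$. ∎

### A.2. Hulls

Fix a nonconstant volume $f$ and put $X=X_f$. A *$\Lambda$-hull* is an irreducible variety $Z$, with $X\subset Z\subset\mathbb C^N$, such that $X$ lies in no codimension-one subvariety of $Z$ of degree at most $\Lambda L\deg Z$.

**Proposition A.2.** *There is an absolute $\Lambda$ such that $X$ is its only $\Lambda$-hull.*

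This is proved in Appendix B. The next lemma builds a hull from a generic projection, in the spirit of Laudal's lifting theorem [12].

**Lemma A.3.** *$X$ is spanned in degree $O(L)$.*

*Proof.* Let $k_0$ be a countable algebraically closed field of definition of $X$. Choose linear forms $\ell_1,\ell_2,\dots$ with coefficients algebraically independent over $k_0$. Let $X_j\subset\mathbb C^j$ be the closure of the image of $X$ under the first $j$ of them. Let $B_j(D)$ be the common zero set of the equations of $X_j$ of degree at most $D$. Let $\delta(j,D)$ be the largest dimension of a component of $B_j(D)$ containing $X_j$.

*Step 1: stabilizing the dimension.* The parametrization (B.1) gives $H_X(D)\le\binom{2LD+3}{3}$. This is less than $\binom{D+6}{6}$ for $D\ge D_0$, where $L\le D_0=O(L)$. Hence $\delta(j,D)\le5$ for such $D$.

For $j'>j\ge6$, the projection to $\mathbb C^j$ maps each component of $B_{j'}(D)$ containing $X_{j'}$ birationally onto a subvariety of $B_j(D)$. Indeed, this is true after a very general linear change of the $\ell_i$, and an automorphism of $\mathbb C$ over $k_0$ takes the new forms to the old ones. So $\delta(j,D)$ is nonincreasing in both arguments.

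Fix a constant $M$, large in terms of $\Lambda$. Among the pairs $(j,D)=(6+6i,M^iD_0)$ with $0\le i\le5$, there is one with
$$\delta(j,D)=\delta(j+6,MD)=:\delta.$$
Let $Z'\supset X_{j+6}$ be a $\delta$-dimensional component of $B_{j+6}(MD)$. It is also a component of $B_{j+6}(D)$. Its projection $Z_0\subset\mathbb C^j$ is a component of $B_j(D)$, so it is defined over the algebraic closure $k$ of $k_0(\ell_1,\dots,\ell_j)$.

*Step 2: lifting $Z'$ to $\mathbb C^N$.* Write $\tau$ for the first $j$ coordinates, $w$ for the next one, and $\ell_{j+1}(x)=\xi\cdot x$. Since $\delta(j+1,D)=\delta$, some equation $p(\xi;\tau,w)$ of $X_{j+1}$ does not vanish on $Z_0\times\mathbb C$. We may take it of degree at most $D$ in $(\tau,w)$, with coefficients in $k[\xi]$, and of least degree in $w$.

Then $p_w$ does not vanish on $X_{j+1}$. Otherwise, minimality makes $p$ independent of $w$ on $Z_0\times\mathbb C$. In that case $p(\xi;\tau,0)$ is an equation of $X_j$, so it vanishes on $Z_0$, a contradiction.

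On $Z'$, the function $w$ is algebraic over $k(\tau)(\xi)$. Define
$$\tilde x_i=\partial w/\partial\xi_i=-p_{\xi_i}/p_w.$$
On $X$, where $w=\xi\cdot x$, the same formula gives $x_i$. Consider the second derivatives of $w$ in $\xi$, and the differences between $\ell_i(\tilde x)$ and the $i$th coordinate of $Z'$. Each is a polynomial of degree $O(D)$ divided by a power of $p_w$, and each vanishes on $X_{j+6}$. Hence each vanishes on $Z'$.

It follows that $\tilde x$ is algebraic over $k(\tau)$. So the closure $Z$ of $\tilde x(Z')$ is defined over $k$. It contains $X$, and $(\ell_1,\dots,\ell_{j+6})$ maps it birationally onto $Z'$. The last six forms are generic over $k$, so this projection has no base point at infinity. It is therefore finite, and $\deg Z=\deg Z'$.

*Step 3: $Z$ is a $\Lambda$-hull.* Otherwise $X_{j+6}$ lies in a codimension-one subvariety of $Z'$ of degree at most $\Lambda L\deg Z'$. Every polynomial of degree at most $MD$ vanishing on that subvariety vanishes on $Z'$. By (A.1) and [5],
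$$\binom{(M-j-6)D+\delta}{\delta}\le\frac{H_{Z'}(MD)}{\deg Z'}\le\Lambda L\binom{MD+\delta-1}{\delta-1}.$$
This is false for large $M$.

By Proposition A.2, $Z=X$. So $X_j$ is a component of $B_j(D)$ and is spanned in degree $jD=O(L)$. The projection $X\to X_j$ is very general and birational, so the same holds for $X$. ∎

### A.3. Proof of Theorem 6

Linear equations settle the case of constant volumes. Lemmas A.1 and A.3 give (b), and give (a) when the dimensions agree.

A nonconstant volume has $\dim X_f\ge2$. Indeed, in the coordinates (B.1), the extreme Fourier coefficients $F(u)$ and $F(v)$ are algebraically independent on $\{[u,v]=1\}$. It remains to exclude $I(f)=I(g)$ with $\dim X_f=3$ and $\dim X_g=2$.

The largest frequency $d$ in the images is the same for $f$ and $g$, since the linear equations agree. Coefficients at different frequencies are linearly independent, so the affine span of $X_f$ has dimension at least $d$. Hence $\deg X_f\ge\max(1,d-2)\ge d/3$. On the other hand, $X_g$ is the image of a general plane in $\mathbb P^3$ under polynomials of degree $2d$, so $\deg X_g\le4d^2$. Therefore $H_{X_f}(\nu)\ge c\,d\nu^3$ with $c$ absolute, while $H_{X_g}(\nu)=O(d^2\nu^2)$. These differ when $A$ is large. ∎

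## Appendix B. Proof of Proposition A.2

Fix a $\Lambda$-hull $Z$. Implied constants do not depend on $\Lambda$, which is chosen last. The idea is that identities of low arithmetic complexity pass from $X$ to $Z$. We use them to reconstruct the orientation as an algebraic function on $Z$, starting from the highest frequencies of the image.

### B.1. Coordinates

Elements of $\mathrm{SO}_3(\mathbb C)$ correspond bijectively to points $(u:v)\in\mathbb P^3$ with $[u,v]\ne0$, through
$$R(\cos\varphi,\sin\varphi,0)=\frac{e^{-\mathrm i\varphi}u^2+e^{\mathrm i\varphi}v^2}{[u,v]}.\tag{B.1}$$
Setting $u=(1,t)$ identifies the function field of the group with $K=\mathbb C(t,v_1,v_2)$.

For a form $P$ of degree $d=O(L)$, write
$$P(u^2+\zeta v^2)=\sum_ic_i(u,v)\zeta^i,\qquad y_i=c_i/c_0\in K.$$
The Fourier coefficients of $\Pi_RP$ are the $c_i/[u,v]^d$. For $i\le d$, the polynomial $c_i$ has bidegree $(2d-2i,2i)$, and $c_i(u,u)=\binom diF(u)\neq0$. Also $c_0=F(u)$ and $c_d=F(v)$. Let $h_s$ be the degree in $t$ of $(c_0,\dots,c_s)$ after removing their common factor. It is nondecreasing in $s$ and at most $2d$.

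Put $E=u\cdot\partial_v$ and $E'=v\cdot\partial_u$. The operator $\mathcal L=E-\zeta E'$ kills $u^2+\zeta v^2$, so
$$Ec_{i+1}=E'c_i.\tag{B.2}$$

For independent real linear forms $l_1,l_2$ with Gram matrix $G$, put $\alpha_j=l_j(u^2)/[u,v]$, $\beta_j=l_j(v^2)/[u,v]$ and $\lambda_j=\beta_j/\alpha_j$. Then
$$(G_{11}-4\alpha_1\beta_1)(G_{22}-4\alpha_2\beta_2)=\big(G_{12}-2\alpha_1\beta_2-2\alpha_2\beta_1\big)^2.\tag{B.3}$$
This says that $G$ minus the Gram matrix of the restrictions has rank at most one. By Witt's theorem, every solution comes from a rotation. So the hypersurface (B.3) is irreducible, and setting $\alpha_2=\beta_2=0$ shows that its equation is reduced. The equation has a nonzero constant term, so it stays irreducible in the variables $(\alpha,\lambda)$.

For primitive $q$, write
$$\frac{q(u^2+\zeta v^2)}{[u,v]^{\deg q}}=\mu\,(1+\lambda_1\zeta)^{a_0}(1+\lambda_2\zeta)^{b_0},\qquad \lambda_j\in\bar K.\tag{B.4}$$
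For quadratic $q$ we set $a_0=b_0=1$. For linear $q$ we set $(a_0,b_0)=(1,0)$ and omit $\lambda_2$.

In all cases, *$\mu$ and the $\lambda_j$ are algebraically independent*. For linear $q$ this is clear. For quadratic $q$, the restrictions to planes have arbitrary interlacing eigenvalues. For a product, fix generic $\lambda$ in (B.3). The resulting curve has a point with $\alpha_1=0$, so $\mu=\alpha_1^{a_0}\alpha_2^{b_0}$ is nonconstant on it.

### B.2. Heights and lifts

Let $\Omega$ be an algebraic closure of $\mathbb C(Z)$, and let $\delta=\dim Z$. The *degree* of a tuple $w$ in $\Omega$ is $[\mathbb C(Z)(w):\mathbb C(Z)]$.

To define its height, take a smooth generically finite cover of the projective closure $\bar Z$ on which $(1:w)$ is a morphism. Let $H$ and $D_w$ be the pullbacks of the hyperplane classes from $\bar Z$ and through $(1:w)$. Put
$$\operatorname{ht}(w)=D_w\cdot H^{\delta-1}/H^\delta.$$
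This is the usual Weil height of a function field: a nonnegatively weighted sum, over prime divisors, of the largest pole order of the entries. We use its standard properties:

- $\operatorname{ht}(w^k)=|k|\operatorname{ht}(w)$ for a single element $w$.
- A rational map of degree $D$ multiplies heights by at most $D$.
- A root of a nonzero polynomial has height at most that of the tuple of coefficients.
- The tuple of all coordinates of $Z$ has height one.

Extend the restriction map $\mathbb C[Z]\to\mathbb C[X]\subset K$ to a place $\operatorname{res}:\Omega\to\bar K\cup\{\infty\}$. A *lift* of a tuple $y$ in $\bar K$ is a tuple $\tilde y$ with residue $y$.

**Lemma B.1 (Liouville inequality).** *If $\operatorname{res}w=0$ and $\deg(w)\operatorname{ht}(w)\le\Lambda L$, then $w=0$.*

*Proof.* Suppose $w\ne0$. On the normalization of $\bar Z$ in $\mathbb C(Z)(w)$, the function $w$ is not a unit at the centre of the place. So the centre lies in a component of the zero or polar divisor of $w$. The image of this component contains $X$, has codimension one in $Z$, and has degree at most $\deg(w)\operatorname{ht}(w)\deg Z$. This contradicts the definition of a hull. ∎

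Call a tuple *small* if it has a lift of degree $O(1)$ and height $O(1)$. By Lemma B.1, this lift is unique. Smallness is preserved by rational operations of bounded degree, and by taking roots of nonzero polynomials of bounded degree. A form is *small* if its tuple of Fourier coefficients is small. Its tuple $(y_i)$ is then small as well. The nonconstant even and odd parts of the components of $f$ are small forms.

**Lemma B.2.** *If $(t,v)$ has a lift of degree $O(e)$ and height $O(1/e)$, where $1\le e=O(L)$, then $Z=X$.*

*Proof.* Each coordinate of $X$ is a rational function of $(t,v)$ of degree $O(L)$. Evaluate it at the lift and subtract the corresponding coordinate of $Z$. The difference has residue zero, degree $O(e)$ and height $O(1+L/e)$, so it vanishes. Thus $\mathbb C[Z]\subset\mathbb C(\tilde t,\tilde v)$. The place is injective on this field, because $t,v_1,v_2$ are algebraically independent. ∎

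Call a lift $\tilde y$ *faithful* if it satisfies all the algebraic relations of $y$. Suppose $y$ is a tuple in $K$ of transcendence degree three with a faithful lift. Then $\operatorname{res}$ maps the algebraic closure of $\mathbb C(\tilde y)$ isomorphically onto $\bar K$. This gives a lift $(\tilde t,\tilde v)$ with $y(\tilde t,\tilde v)=\tilde y$, of degree at most $[K:\mathbb C(y)]\deg\tilde y$.

Any lift of $(t,v)$ embeds $K$ in $\Omega$. By pullback, a divisor $D$ on a smooth model of $K$ then has a height $\operatorname{ht}(D)=D\cdot H^{\delta-1}/H^\delta$, which is nonnegative when $D$ is big. For a tuple $y$ in $K$, let $D_y$ be the nef divisor of $(1:y)$ on a suitable model. Put $T=D_t$ and $V=D_v$.

Siu's criterion [13, Theorem 2.2.15] says that for nef $\mathbb Q$-divisors on a threefold, $D^3>3D^2B$ implies that $D-B$ is big. Consequently $D^3\operatorname{ht}(B)\le3(D^2B)\operatorname{ht}(D)$. Write $D\le D'$ when $D'-D$ is effective up to linear equivalence. If $D$ is nef and $D\le hT+sV$, we obtain
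$$D^3\le3hs^2,\qquad D^3\operatorname{ht}(\tilde t)\le3s^2\operatorname{ht}(D),\qquad D^3\operatorname{ht}(\tilde v)\le6hs\operatorname{ht}(D).\tag{B.5}$$

### B.3. Doubling the number of frequencies

**Lemma B.3.** *If $h_{2b}>8b$ and $y=(y_1,\dots,y_{2b})$, then $D_y^2\,T\ge4b^2$.*

*Proof.* The hypothesis implies $d>4b$. We first show that $c_b,\dots,c_{2b}$ have no common factor depending only on $v$.

Suppose they all vanish at $v=v_0\ne0$. Then the derivatives of $P$ of orders $b,\dots,2b$ in the direction $v_0^2$ vanish on the cone. After a real rotation, this direction is $\partial/\partial x_-$. By conjugation, the same holds for $\partial/\partial x_+$. Both conditions pass to each weight component of $P$ under rotation about the $x_3$-axis.

A component of weight $k\ge0$ can be written as
$$x_+^kp(r,x_3)=x_-^{-k}(r-x_3^2)^kp(r,x_3).$$
Set $x_3=1$. The two conditions say that neither $p$ nor $(r-1)^kp$ has terms $r^i$ with $b\le i\le2b$.

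Let $p_0$ be the part of $p$ of degree below $b$. The $b$th derivative of $(r-1)^kp_0$ is $(r-1)^{k-b}$ times a polynomial of degree below $b$. It vanishes to order $b+1$ at $r=0$, so it is zero. Hence $p_0=0$ or $k+\deg p_0<b$. Negative weights are symmetric.

It follows that, modulo $r^{2b+1}$, the form $P$ is divisible by $x_3^{d-2b}$. Then $x_3(u^2)^{d-4b}$ divides $c_0,\dots,c_{2b}$. This gives $h_{2b}\le8b$, a contradiction.

So any irreducible common factor $G$ that involves $v$ also involves $u$. It is not $[u,v]$, since $c_i(u,u)\ne0$. If $G$ divided $EG$, comparison of bidegrees would give $EG=0$. Then $G(u,u)=G(u,0)=0$, which is impossible. Likewise $G\nmid E'G$. By (B.2), $G$ has the same multiplicity in each of $c_b,\dots,c_{2b}$.

Now fix a generic $t$. Counted with multiplicity, the common zeros account for at most $\deg_vc_b=2b$ of the $4b$ zeros of $c_{2b}$. A generic level curve of $y_{2b}$ in the $v$-plane therefore meets the line at infinity with total multiplicity at least $2b$ away from the common zeros. On a branch through such a point, some $y_i$ with $i\ge b$ has a pole of order $2i$ times the intersection multiplicity. So $D_y$ has degree at least $4b^2$ on this curve. The curve lies in a member of the linear system and $D_y$ is nef, which proves the claim. ∎

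**Lemma B.4.** *Let $(y_1,\dots,y_d)$ be small. Suppose that, for some $b=O(L)$ and some $1\le e=O(h_{2b}+b)$, there is a lift $(\tilde t,\tilde v)$ of degree $O(e)$ with $\operatorname{ht}(\tilde t)=O(1/e)$ and*
$$\operatorname{ht}(\tilde v)=O\Big(\frac1b+\frac{h_{2b}+b}{be}\Big).\tag{B.6}$$
*Then $Z=X$.*

*Proof.* If $h_{4b}\le16b$, then $e=O(b)$ and $\operatorname{ht}(\tilde v)=O(1/e)$, so Lemma B.2 applies.

Otherwise put $h=h_{4b}$ and $y=(y_1,\dots,y_{4b})$. By (B.6), $y(\tilde t,\tilde v)$ has degree $O(e)$ and height $O(1+L/e)$. By Lemma B.1, it equals the small lift $\tilde y$.

The divisor $D=D_y+hT$ satisfies $D\le2hT+8bV$, and $D^3\ge48hb^2$ by Lemma B.3. By (B.5),
$$\operatorname{ht}(\tilde v)\le\frac2b\big(\operatorname{ht}(\tilde y)+h\operatorname{ht}(\tilde t)\big).$$
This is (B.6) for $2b$. The new constant does not depend on the previous constant in (B.6), so we may repeat the step without loss. The process stops because $h_s\le2d$. ∎

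Fix a large absolute integer $i_0$.

**Lemma B.5.** *If $(y_1,\dots,y_d)$ is small and $y=(y_1,\dots,y_{i_0})$ has transcendence degree three, then $Z=X$.*

*Proof.* Put $e=D_y^3$. Then $[K:\mathbb C(y)]\le e=O(h_{i_0})$. The closure of the image of $y$ has degree at most $e$, so it is cut out set-theoretically by equations of degree $O(L)$. By Lemma B.1 the small lift satisfies these equations, so it is faithful. By (B.5), the resulting lift of $(t,v)$ has $\operatorname{ht}(\tilde t)=O(1/e)$ and $\operatorname{ht}(\tilde v)=O(h_{i_0}/e)$. Apply Lemma B.4 with $b=i_0$. ∎

### B.4. The remaining forms

Call a form *axial* if it is a polynomial in $r$ and one real linear form. The next proof adapts the differentiation argument behind the Grauert–Mülich theorem.

**Lemma B.6.** *Suppose $(y_1,\dots,y_{i_0})$ has transcendence degree at most two. Then $P$ is congruent modulo $r^3$ to an axial form or to a multiple of $q^k$, with $q$ primitive and nonlinear.*

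*Proof.* Some nonzero polynomial vector field $(\dot u,\dot v)$ on $\mathbb C^4$ kills $c_0,\dots,c_{i_0}$. We may take it bihomogeneous. Put
$$x=u^2+\zeta v^2,\qquad W=u\dot u+\zeta v\dot v,\qquad\omega=\nabla P(x)/P(x).$$
Since $\mathcal L\omega=0$, we have
$$\omega\cdot x=d,\qquad \omega\cdot W\equiv\omega\cdot\mathcal LW\equiv0\pmod{\zeta^{i_0+1}}.\tag{B.7}$$

We use two observations. First, a rational function of bounded degree in $\zeta$ that vanishes at $\zeta=0$ to order $i_0-O(1)$ is zero. In particular, $W$ is not parallel to $x$. Second, a rational function of $(u,v,\zeta)$ that is killed by $\mathcal L$ and invariant under $(v,\zeta)\mapsto(zv,z^{-2}\zeta)$ is a function of $x$. This holds because the generic fibres of $x$ are irreducible surfaces tangent to these two flows.

Let $\Delta=\det(x,W,\mathcal LW)$, a polynomial of degree at most four in $\zeta$. Its constant coefficient is the determinant of three vectors in $u\,\mathbb C^2$. Its $\zeta^4$ coefficient is the determinant of three vectors in $v\,\mathbb C^2$. Both therefore vanish.

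*Case 1: $\Delta=0$.* Then $\mathcal LW$ is a combination of $W$ and $x$, and (B.7) forces the coefficient of $x$ to vanish. So the direction of $W$ is a rational function of $[x]\in\mathbb P^2$, of degree at most one.

It is not constant, since the coefficients of $W$ are tangent to the cone at $u^2$ and $v^2$. It is therefore the direction of a linear field tangent to the cone. Such a field is $\xi+c\,x$, where $\xi\in\mathfrak{so}_3(\mathbb C)$, and here $\xi\neq0$.

By (B.7), $F$ is an eigenvector of $\xi$, so its roots form a single antipodal pair. Hence $\xi$ generates rotation about a real axis, and $c=0$. By (B.7) again, $P$ is axial modulo $r^3$.

*Case 2: $\Delta\ne0$.* Put $\omega'=d\,(W\times\mathcal LW)/\Delta$. By (B.7), $\omega'$ agrees with $\omega$ to order $i_0-2$. So $\mathcal L\omega'=0$, and $\omega'$ is a rational function of $x$, homogeneous of degree $-1$.

It is regular at the generic point of the cone, and $\Delta/\zeta$ has degree at most two. So it has at most two poles on a generic line, and its denominator $Q$ has degree at most two. Viewed as a differential, $\omega'$ is closed and real, because it has bounded degree and agrees with $dP/P$ to high order along the cone.

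If $Q=l^2$, then $\omega'$ is a multiple of $dl/l$ plus the differential of some $l'/l$. On the cone it equals $dF/F$, which has simple poles, so the second term vanishes. Thus in every case $\omega'=\sum a_j\,dQ_j/Q_j$, summed over the distinct irreducible factors of $Q$. Near a generic point of the cone, this gives
$$P\equiv c\prod_j Q_j^{a_j}\pmod{r^3}.$$

Now restrict to the cone. If the $Q_j$ are real lines, the $a_j$ are nonnegative integers, and we are done. If they are conjugate lines, their exponents are rational and conjugate, hence equal. In that case, and when $Q$ is irreducible, $P\equiv cQ^{d/2}$. If $Q$ has a repeated eigenvalue, $P$ is axial modulo $r^3$. Otherwise $Q(u^2)$ has simple roots, so $d$ is even and we take $q=Q$. ∎

**Lemma B.7.** *Suppose $Z\ne X$, and let $P$ be a small form. Then there are a primitive $q$ and $k\ge1$ such that $F$ is a multiple of $q(u^2)^k$ and the following hold, with $a=ka_0$ and $b=kb_0$.*

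*(i) The $\lambda_j$ of (B.4) are small, and $a\operatorname{ht}(\tilde\lambda_1)+b\operatorname{ht}(\tilde\lambda_2)=O(1)$.*

*(ii) On the sphere, $P=\Phi(q)+P'$ with $\deg\Phi=k$. Here $P'$ is zero, or is a small form whose leading part is not a multiple of a power of $q(u^2)$.*

*Proof.* By Lemma B.5, Lemma B.6 applies. In both of its cases, $y_d=\lambda_1^a\lambda_2^b$. Once the $\lambda_j$ are known to be small, Lemma B.1 gives
$$\operatorname{ht}(\tilde\lambda_1^a\tilde\lambda_2^b)=O(1).\tag{B.8}$$

*Part (i), axial case.* Take $q=l$. Up to a constant, $P\equiv l^d+\alpha l^{d-2}r+\beta l^{d-4}r^2$ modulo $r^3$. With $\tau=[u,v]^2/(l(u^2)l(v^2))$, we have
$$y_1=\lambda_1(d+\alpha\tau),\qquad y_2=\lambda_1^2\Big(\tbinom d2+\alpha(d-2)\tau+\beta\tau^2\Big).$$
If $\alpha\ne0$, then $y_2/y_1^2$ has nonzero derivative at $\tau=0$, so $\tau$ is small. Whether or not $\alpha=0$, it follows that $\lambda_1$ is small. Now (B.8) gives (i).

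*Part (i), nonlinear case.* Write $P=cq^k+r^sP_1$ with $s\ge3$ and $r\nmid P_1$, or put $s=\infty$ if $P=cq^k$. Let $\gamma_i(\lambda)$ be the coefficient of $\zeta^i$ in $(1+\lambda_1\zeta)^a(1+\lambda_2\zeta)^b$. Then $y_i=\gamma_i(\lambda)$ for $i<s$.

The values $y_1,y_2$ determine $a\lambda_1+b\lambda_2$ and $a\lambda_1^2+b\lambda_2^2$, so the $\lambda_j$ are small. By Lemma B.1, $\tilde y_i=\gamma_i(\tilde\lambda)$ for $i<s$.

Put $m=\min(s,b)$. We claim that
$$\operatorname{ht}(\tilde\lambda)=O(1/m).\tag{B.9}$$
We may assume $m>3$. The $\gamma_i$ satisfy a three-term recurrence, so if $\gamma_{m-2}$ and $\gamma_{m-1}$ vanish at some $\lambda$, all later ones do. For $\lambda\ne0$ this is impossible, because the generating polynomial has degree at least $b$. So these two homogeneous polynomials have no common zero. At each prime divisor, one of them has a pole of at least $m-2$ times the order of the pole of $\tilde\lambda$. This proves (B.9).

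If $s\ge b$, then (B.8) and (B.9) give (i). We now rule out $s<b$. In that case the element
$$w=y_s-\gamma_s(\lambda)=[u,v]^{2s}P_1(u^2)/F(u)$$
is small, by (B.9).

We claim that $w$ is transcendental over $\mathbb C(\lambda)$. Suppose not, and work on $\{[u,v]=1\}$, where $w=w(u)$ is homogeneous and nonconstant. The substitution $(u,v)\mapsto(v,-u)$ inverts the $\lambda_j$, so $w(v)$ is also algebraic over $\mathbb C(\lambda)$. A nonzero vector field that kills $\lambda$ therefore kills $w(u)$, $w(v)$ and $F(v)/F(u)$. It does not kill $F(u)=c\mu^k$.

After normalization, this field is $(\xi(u),\xi(v))$, where $\xi$ is the unique field on $\mathbb C^2$ with $\xi w=0$ and $\xi F=F$. Since $\xi$ is homogeneous of degree one, tangency to $\{[u,v]=1\}$ gives $[\xi(u),v]+[u,\xi(v)]=0$ identically. So $\xi$ is linear and traceless, and its eigenvector $F$ has at most two distinct roots. But $F$ has four. This proves the claim.

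Put $\varrho=(\lambda_1+\lambda_2,\lambda_1\lambda_2)\in K^2$. The entries of $(\varrho,w)$ are algebraically independent, so its small lift is faithful. Let
$$e=[K:\mathbb C(\varrho,w)]=D_wD_\varrho^2,\qquad D=D_w+sD_\varrho.$$
Then $\operatorname{ht}(D)=O(1)$, $D^3\ge3s^2e$, and $D\le O(h_s+s)T+O(s)V$. By (B.5),
$$e=O(h_s+s),\qquad\operatorname{ht}(\tilde t)=O(1/e),\qquad\operatorname{ht}(\tilde v)=O\Big(\frac{h_s+s}{se}\Big).$$
Lemma B.4, with $s$ in place of $b$, gives $Z=X$. This is a contradiction.

*Part (ii).* Subtract multiples of powers of $q$ from $P$ for as long as this lowers the degree on the sphere, and absorb a constant remainder. This defines $\Phi(z)=\sum\Phi_jz^j$ and $P'$. We must show that $P'$ is small.

Since $\mu^k$ is small, $\mu$ has a lift of degree $O(k)$ and height $O(1/k)$. By (i), the Fourier coefficients of $q$, evaluated at $(\tilde\mu,\tilde\lambda)$, have joint height $O(1/k)$. Those of $\Phi(q)$ therefore have joint height $O(1)$ and degree $O(k)$.

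It remains to reduce this degree to $O(1)$. If $j\ge1$ and $\Phi_j\ne0$, then $P$ and $\Phi(q)$ have the same coefficient at frequency $-j\deg q$. This coefficient has the shape
$$\Phi_j\mu^j+\sum_{i>j}\Phi_i\mu^i\,p_{ij}(\lambda),$$
with polynomials $p_{ij}$. By Lemma B.1, the equality also holds for the lifts. By descending induction, every $\Phi_j\tilde\mu^j$ lies in the field generated over $\mathbb C(Z)$ by $\tilde\lambda$ and the small lift of the coefficients of $P$. That field has bounded degree. ∎

### B.5. Conclusion

Suppose $Z\ne X$. Apply Lemma B.7 to each nonconstant even or odd part of a component of $f$. If one of the remainders $P'$ is nonzero, apply the lemma once more to it.

**Case 1: all the resulting $q(u^2)$ are proportional.** Then every remainder is zero, and the $q$'s are affine functions of one another on the sphere. Take the pair $(q,k)$ with $k$ largest. Then $f$ is a polynomial of degree $k$ in $q$.

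As in Lemma B.7(ii), its Fourier coefficients evaluated at $(\tilde\mu,\tilde\lambda)$ have degree $O(k)$ and height $O(1)$. By Lemma B.1, they equal the coordinates of $Z$. The place is injective on $\mathbb C(\tilde\mu,\tilde\lambda)$, so $Z=X$.

In the remaining cases, two pairs $(q,k)$ and $(q',k')$ have nonproportional $q(u^2)$ and $q'(u^2)$. Let $P^*$ be the product of the distinct real irreducible factors of $qq'$.

**Case 2: $\deg P^*\in\{3,4\}$.** The $y_i$ of $P^*$ are symmetric functions of small $\lambda$'s, so they are small. The form $P^*$ is neither axial nor a multiple of a power of a primitive form. In degree below six, congruence modulo $r^3$ is equality. So by Lemma B.6 the $y_i$ have transcendence degree three, and Lemma B.5 gives $Z=X$.

**Case 3: $\deg P^*\le2$.** Then $P^*=l_1l_2$. Up to constants,
$$q^k=l_1^al_2^b,\qquad q'^{k'}=l_1^{a'}l_2^{b'},\qquad\Delta:=|ab'-a'b|\ge1.$$
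In the notation of (B.3), the elements $\lambda_1$, $\lambda_2$, $m=\alpha_1^a\alpha_2^b$ and $m'=\alpha_1^{a'}\alpha_2^{b'}$ are small.

Solve the two monomial equations for lifts $\tilde\alpha_1,\tilde\alpha_2$. They have joint degree $O(\Delta)$ and height $O(L/\Delta)$. Put $\tilde\beta_j=\tilde\lambda_j\tilde\alpha_j$. By Lemma B.7(i), the two corresponding monomials in $\tilde\beta$ have height $O(1)$, so $\tilde\beta$ also has height $O(L/\Delta)$. By Lemma B.1 the lifts satisfy (B.3). Hence $(\tilde\alpha,\tilde\lambda)$ is faithful.

A conjugate of $\tilde\alpha$ over $\mathbb C(Z)(\tilde\lambda,\tilde m,\tilde m')$ has the form $(z_1\tilde\alpha_1,z_2\tilde\alpha_2)$, with roots of unity $z_j$. It also satisfies (B.3). By irreducibility, this scaling preserves the equation, which forces $z_1^2=z_2^2=1$. So $(\tilde\alpha,\tilde\lambda)$ has bounded degree. Since $[K:\mathbb C(\alpha,\lambda)]=O(1)$, the resulting lift of $(t,v)$ has bounded degree too.

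Finally, put $d=a+b$ and $D=D_m+dD_\lambda$. On the curve (B.3) with generic fixed $\lambda$, the function $m$ has a zero of order at least $\max(a,b)$. Hence $D^3\ge\frac32d^3$. Also $D\le O(d)(T+V)$ and $\operatorname{ht}(D)=O(d)$. By (B.5), $\operatorname{ht}(\tilde t,\tilde v)=O(1)$. Lemma B.2 with $e=1$ gives $Z=X$.

Each case contradicts $Z\ne X$. ∎

## Appendix C. Proof of Theorem 4

Let $f=\Phi(q)$ with $\deg\Phi=k\ge1$. Since $\mu$ and the $\lambda_j$ in (B.4) are algebraically independent, $X_q$ is a cone. Near a generic real $R_0$, the map $R\mapsto\Pi_Rq$ is a submersion onto an open set of smooth real points of $X_q$.

For $c>1$ close to one, the map $R\mapsto\Pi_R(cq)$ is a submersion onto an overlapping open set. A smooth probability density supported in a small part of the overlap is the pushforward, under each map, of a law with a density on $\mathrm{SO}(3)$. Under these two laws, $f$ and $g=\Phi(cq)$ have identically distributed images. The top-degree harmonic of $g$ is $c^k$ times that of $f$, so $\rho(f,g)>0$. ∎

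## References

1. F. Amoroso, E. Viada. Small points on subvarieties of a torus. *Duke Math. J.* 150 (2009).
2. A. S. Bandeira, B. Blum-Smith, J. Kileel, J. Niles-Weed, A. Perry, A. S. Wein. Estimation under group actions: recovering orbits from invariants. *Appl. Comput. Harmon. Anal.* 66 (2023).
3. A. S. Bandeira, P. Rigollet, J. Weed. Optimal rates of estimation for multi-reference alignment. arXiv:1702.08546.
4. A. Balanov, T. Bendory, D. Edidin, J. Katz, S. Kreymer, N. Sharon. Provable method of moments for cryo-EM. arXiv:2610.17892.
5. M. Chardin. Une majoration de la fonction de Hilbert et ses conséquences pour l'interpolation algébrique. *Bull. Soc. Math. France* 117 (1989).
6. M. Chardin, P. Philippon. Régularité et interpolation. *J. Algebraic Geom.* 8 (1999); erratum, 11 (2002).
7. P. Elbau, D. Schmutz. Uniqueness of angular velocity reconstruction in parallel-beam and diffraction tomography. arXiv:2510.18829.
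8. Z. Fan, R. R. Lederman, Y. Sun, T. Wang, S. Xu. Maximum likelihood for high-noise group orbit estimation and single-particle cryo-EM. *Ann. Statist.* 52 (2024).
9. Z. Kam. The reconstruction of structure from electron micrographs of randomly oriented particles. *J. Theoret. Biol.* 82 (1980).
10. J. Kileel, O. Mickelin, A. Singer, S. Xu. Two datasets are better than one: method of double moments for 3-D reconstruction in cryo-EM. arXiv:2511.07438.
11. J.-B. Lasserre, M. Putinar. Reconstruction of algebraic-exponential data from moments. arXiv:1401.6831.
12. O. A. Laudal. A generalized trisecant lemma. In *Algebraic Geometry*, Lecture Notes in Math. 687, Springer, 1978.
13. R. Lazarsfeld. *Positivity in Algebraic Geometry I*. Springer, 2004.
14. N. Sharon, J. Kileel, Y. Khoo, B. Landa, A. Singer. Method of moments for 3-D single particle ab initio modeling with non-uniform distribution of viewing angles. *Inverse Problems* 36 (2020).
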